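\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\spann}{span}

\begin{document}
\title{A difference equation for parametrized multiple series and their linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Onozuka proved that the linear relations among Igarashi's parametrized multiple series are exactly those given by the linear part of the Kawashima relation. We give a short and elementary proof of this theorem. The series satisfy a first-order difference equation in the parameter. Summing this equation expresses them through multiple zeta values of Hurwitz type and the Dynkin operator of the harmonic algebra, and both halves of the theorem follow.
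\end{abstract}

\maketitle

\section{Introduction}

Let $k_1,\dots,k_r$ be positive integers with $k_r\ge2$, and let $\Re\alpha>0$. The parametrized multiple series (PMS) of Igarashi \cite{Iga11,Iga12} is
\[
\zeta^{\mathrm{PMS}}(k_1,\dots,k_r;\alpha)\coloneqq\sum_{0\le m_1<\cdots<m_r}\frac{(\alpha)_{m_1}\,m_r!}{m_1!\,(\alpha)_{m_r}}\prod_{i=1}^{r}\frac{1}{(m_i+\alpha)^{k_i}},
\]
where $(\alpha)_m\coloneqq\alpha(\alpha+1)\cdots(\alpha+m-1)$. Its value at $\alpha=1$ is the multiple zeta value (MZV) $\zeta(k_1,\dots,k_r)$. Igarashi found that the cyclic sum formula \cite{HO03} and the Ohno relation \cite{Ohn99} remain true for every $\alpha$. For MZVs, both families follow from the linear part of the Kawashima relation \cite{Kaw09,TW10}. Hirose, Murahara, and Onozuka \cite{HMO21} then showed that this linear part is precisely what holds for every $\alpha$.

To state their result, put $\HH\coloneqq\mathbb{Q}\langle x,y\rangle$, $\HH^1\coloneqq\mathbb{Q}+y\HH$, $\HH^0\coloneqq\mathbb{Q}+y\HH x$, and $z_k\coloneqq yx^{k-1}$. The harmonic product is the bilinear product on $\HH^1$ with unit $1$ that satisfies
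\[
z_ku\ast z_lv=z_k(u\ast z_lv)+z_l(z_ku\ast v)+z_{k+l}(u\ast v).
\]
Let $\phi$ be the involutive automorphism of $\HH$ given by\footnote{The introduction of the arXiv version of \cite{HMO21} prints $\phi(x)=x$, $\phi(y)=x+y$. This is a misprint, since $\phi(w)x$ would then not lie in the domain of $L_\alpha$. The map above is the one in the Kawashima relation, and the one induced by the substitution $t\mapsto t/(t-1)$ in \cite[Section 2]{HMO21}.}
\[
\phi(x)\coloneqq x+y,\qquad\phi(y)\coloneqq-y.
\]
For $\Re\alpha>-1$, let $L_\alpha\colon y\HH x\to\mathbb{C}$ be the $\mathbb{Q}$-linear map with
\[
L_\alpha(z_{k_1}\cdots z_{k_r})\coloneqq\zeta^{\mathrm{PMS}}(k_1,\dots,k_r;\alpha+1).
\]
The case $\alpha=0$ of the first theorem is the linear part of the Kawashima relation.

\begin{thm}[{\cite[Theorem 1]{HMO21}}]\label{thm:1}
If $w_1,w_2\in y\HH$ and $\Re\alpha>-1$, then $L_\alpha(\phi(w_1\ast w_2)x)=0$.
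\end{thm}

The second theorem is the converse. It is \cite[Theorem 2]{HMO21}, except that we assume vanishing only at large integers.

\begin{thm}\label{thm:2}
If $u\in y\HH x$ satisfies $L_n(u)=0$ for all sufficiently large integers $n$, then $u$ is a $\mathbb{Q}$-linear combination of elements $\phi(w_1\ast w_2)x$ with $w_1,w_2\in y\HH$.
\end{thm}

Together they determine all linear relations among the PMS.

\begin{thm}[{\cite[Theorem 3]{HMO21}}]\label{thm:3}
We have
\[
\bigcap_{\Re\alpha>-1}\ker L_\alpha=\spann_{\mathbb{Q}}\{\phi(w_1\ast w_2)x\mid w_1,w_2\in y\HH\}.
\]
\end{thm}

The only earlier proof known to us is that of \cite{HMO21}. It writes $L_\alpha(\phi(w)x)$ as the value at a certain element $\psi(w)$ of the Hurwitz-type map
\[
Z_\alpha\colon\HH^0\to\mathbb{C},\qquad Z_\alpha(1)\coloneqq1,\quad Z_\alpha(z_{k_1}\cdots z_{k_r})\coloneqq\sum_{0<m_1<\cdots<m_r}\prod_{i=1}^r\frac{1}{(m_i+\alpha)^{k_i}},
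\]
and uses the linear independence of these functions of $\alpha$, due to Joyner \cite{Joy10} and Bouillot \cite{Bou14}. We keep this plan, but replace its two main steps.

First, the formula in \cite{HMO21} is obtained from a Taylor expansion in $\alpha$, regularized MZVs, and a theorem of Kaneko, Xu, and Yamamoto \cite[Theorem 3.1]{KXY21} on the Kawashima function. We instead compare $L_{\alpha-1}$ with $L_\alpha$ in Igarashi's integral representation. This gives a difference equation (Lemma \ref{lem:diff}), which we sum by telescoping.

Second, the kernel of $\psi$ is found in \cite{HMO21} by a computation with quasisymmetric functions, the duality between shuffles and Lie polynomials, and an induction on the depth. Our summation gives the formula in the form
\[
L_\alpha(\phi(w)x)=-Z_\alpha(D(w)x),
\]
where $D$ is the Dynkin operator of the harmonic algebra (Lemma \ref{lem:key}). In other words, $\psi(w)=-D(w)x$. The kernel of $D$ can be read off from its definition.

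The difference equation and the appearance of $D$ are what is new here. The Dynkin operator of a graded Hopf algebra, its role as a logarithmic derivative, and its kernel are well known; see \cite{PR02,EGP07} and \cite[Section 2.2]{CDG21}. We include proofs of what we need about it, and also of the theorem of Joyner and Bouillot. Thus we use no lemma of \cite{HMO21} and no known relation among MZVs. We quote only the basic properties of the harmonic product \cite{Hof97,Hof00}: it is commutative, associative, and graded by the degree in $x,y$, and the following two statements hold.
\begin{itemize}
\item[(H1)] For real numbers $t_1,\dots,t_n$, the linear map $\HH^1\to\mathbb{R}$ with $1\mapsto1$ and
\[
z_{k_1}\cdots z_{k_r}\mapsto\sum_{0<m_1<\cdots<m_r\le n}t_{m_1}^{k_1}\cdots t_{m_r}^{k_r}
\]
is a $\ast$-homomorphism.
\item[(H2)] The deconcatenation $z_{k_1}\cdots z_{k_r}\mapsto\sum_{i=0}^rz_{k_1}\cdots z_{k_i}\otimes z_{k_{i+1}}\cdots z_{k_r}$ is a $\ast$-homomorphism $\HH^1\to\HH^1\otimes\HH^1$.
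\end{itemize}

\section{Proofs of the main theorems}

By a \emph{word} we mean a product $w=z_{k_1}\cdots z_{k_r}$ with $r\ge0$. Its \emph{depth} is $r$ and its \emph{weight} is $|w|\coloneqq k_1+\cdots+k_r$. A sum over $w=uv$ runs over the $r+1$ factorizations of $w$ into two words. The parameter $\alpha$ is real and positive until we come to the proof of Theorem \ref{thm:1}.

We start from Igarashi's integral representation \cite{Iga12}. Put $\omega_x(t)\coloneqq dt/t$ and $\omega_y(t)\coloneqq dt/(1-t)$. For $a_0,\dots,a_n\in\{x,y\}$ with $a_0=y$ and $a_n=x$, we have
\[
L_\alpha(a_0\cdots a_n)=\int_{0<t_0<\cdots<t_n<1}\Bigl(\frac{t_0}{1-t_0}\cdot\frac{1-t_n}{t_n}\Bigr)^{\alpha}\omega_{a_0}(t_0)\cdots\omega_{a_n}(t_n).
\]
To see this, expand $(1-t_0)^{-\alpha-1}$ and the factors $(1-t_i)^{-1}$ with $0<i<n$ in power series, and integrate the positive terms one by one. The last integration is $\int_0^1t^{m}(1-t)^\alpha dt=m!/(\alpha+1)_{m+1}$.

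Now put
\[
p(s)\coloneqq\frac{e^s}{1+e^s},\qquad q(s)\coloneqq\frac1{1+e^s},\qquad\text{so that}\quad p+q=1,\quad p=e^sq,\quad p'=pq,
\]
and substitute $t=p(s)$. Then $t/(1-t)$ becomes $e^s$, and the forms attached to $x$, $\phi(x)$, and $\phi(y)$ become $q\,ds$, $ds$, and $-p\,ds$, respectively. Let $F_\alpha\colon\HH^1\to\mathbb{R}$ be the linear map with
\[
F_\alpha(1)\coloneqq0,\qquad F_\alpha(w)\coloneqq L_\alpha(\phi(w)x)\quad(w\in y\HH).
\]
For $w=z_{k_1}\cdots z_{k_r}$ with $r\ge1$, we integrate out the variables attached to the factors $\phi(x)$ and obtain
\begin{equation}\label{eq:int}
F_\alpha(w)=(-1)^r\int p(s_0)p(s_1)\cdots p(s_{r-1})q(s_r)\,d\mu_\alpha.
\end{equation}
Here $\mu_\alpha$ is the measure on $-\infty<s_0<\cdots<s_r<\infty$ given by
\[
d\mu_\alpha\coloneqq\prod_{i=1}^r\frac{(s_i-s_{i-1})^{k_i-1}}{(k_i-1)!}e^{-\alpha(s_i-s_{i-1})}\cdot ds_0\cdots ds_r.
\]
The $i$th factor of the product has integral $\alpha^{-k_i}$ over $s_i-s_{i-1}>0$. The integrand in \eqref{eq:int} is at most $p(s_0)q(s_0)=p'(s_0)$, and $\int_{\mathbb{R}}p'=1$. Hence
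\begin{equation}\label{eq:bound}
|F_\alpha(w)|\le\alpha^{-|w|}.
\end{equation}

We multiply linear maps $f,h\colon\HH^1\to\mathbb{R}$ by the rule
\[
(fh)(w)\coloneqq\sum_{w=uv}f(u)h(v),
\]
that is, as noncommutative power series. The unit $\varepsilon$ takes the value $1$ at the empty word and $0$ at all other words. If $f(1)=1$, then $f$ has the inverse $\sum_{j\ge0}(\varepsilon-f)^j$, where the sum is finite on each word. Setting $\dot f(w)\coloneqq|w|f(w)$ defines a derivation $f\mapsto\dot f$. Finally, let $g_\alpha$ be the map with $g_\alpha(1)=1$ and $g_\alpha(z_k)=\alpha^{-k}$ that vanishes on words of depth at least $2$.

\begin{lem}\label{lem:diff}
For $\alpha>1$, we have $F_{\alpha-1}\,g_\alpha-g_\alpha F_\alpha=-\alpha^{-1}\dot g_\alpha$.
\end{lem}

\begin{proof}
Both sides vanish at $1$. At $w=z_{k_1}\cdots z_{k_r}$ with $r\ge1$, the assertion is
\begin{equation}\label{eq:diff}
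F_{\alpha-1}(w)-F_\alpha(w)=
\begin{cases}
-k_1\alpha^{-k_1-1}&(r=1),\\
\alpha^{-k_1}F_\alpha(z_{k_2}\cdots z_{k_r})-\alpha^{-k_r}F_{\alpha-1}(z_{k_1}\cdots z_{k_{r-1}})&(r\ge2).
\end{cases}
\end{equation}
Since $d\mu_{\alpha-1}=e^{s_r-s_0}d\mu_\alpha$ and $p=e^sq$, lowering $\alpha$ by $1$ in \eqref{eq:int} exchanges $p$ and $q$ at the two ends:
\begin{equation}\label{eq:int2}
F_{\alpha-1}(w)=(-1)^r\int q(s_0)p(s_1)\cdots p(s_{r-1})p(s_r)\,d\mu_\alpha.
\end{equation}
As $q(s_0)p(s_r)-p(s_0)q(s_r)=q(s_0)-q(s_r)$, it follows that
\[
F_{\alpha-1}(w)-F_\alpha(w)=(-1)^r\int\bigl(q(s_0)-q(s_r)\bigr)p(s_1)\cdots p(s_{r-1})\,d\mu_\alpha.
\]
Let $r\ge2$. In the term with $q(s_0)$, integrate out $s_r$ and apply \eqref{eq:int2} to $z_{k_1}\cdots z_{k_{r-1}}$. In the term with $q(s_r)$, integrate out $s_0$ and apply \eqref{eq:int} to $z_{k_2}\cdots z_{k_r}$. This gives \eqref{eq:diff}.

Let $r=1$, and put $\tau=s_1-s_0$. From $-q'=p'$ and $\int_{\mathbb{R}}p'=1$ we get $\int_{\mathbb{R}}(q(s)-q(s+\tau))\,ds=\tau$. So the right-hand side equals
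\[
-\int_0^\infty\frac{\tau^{k_1}e^{-\alpha\tau}}{(k_1-1)!}\,d\tau=-k_1\alpha^{-k_1-1}.\qedhere
\]
\end{proof}

The \emph{Dynkin operator} is the linear map $D\colon\HH^1\to\HH^1$ determined recursively by
\begin{equation}\label{eq:D}
\sum_{w=uv}D(u)\ast v=|w|\,w\qquad\text{for all words }w.
\end{equation}
It satisfies $D(1)=0$ and preserves the weight, so it maps $y\HH$ to itself.

\begin{lem}\label{lem:key}
For $w\in y\HH$ and $\alpha>0$, we have $L_\alpha(\phi(w)x)=-Z_\alpha(D(w)x)$.
\end{lem}

\begin{proof}
Put $P_0\coloneqq\varepsilon$ and $P_n\coloneqq g_{\alpha+1}\cdots g_{\alpha+n}$. Then $P_n$ is the homomorphism in (H1) with $t_m=1/(m+\alpha)$. Applying it to \eqref{eq:D} gives $P_n\circ D=\dot P_nP_n^{-1}$. By the Leibniz rule for $P_n=P_{n-1}g_{\alpha+n}$, we therefore have
\[
(P_n-P_{n-1})\circ D=P_{n-1}\,\dot g_{\alpha+n}\,P_n^{-1}\qquad(n\ge1).
\]
Put $T_n\coloneqq P_nF_{\alpha+n}P_n^{-1}$. Take Lemma \ref{lem:diff} at $\alpha+n$, and multiply it by $P_{n-1}$ on the left and by $P_n^{-1}$ on the right. We obtain
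\[
T_{n-1}(w)-T_n(w)=-\frac{(P_n-P_{n-1})(D(w))}{n+\alpha}=-(P_n-P_{n-1})(D(w)x).
\]
The second equality holds because $P_n-P_{n-1}$ consists of the terms whose last summation variable equals $n$. Summing over $1\le n\le N$ yields
\[
F_\alpha(w)-T_N(w)=-P_N(D(w)x).
\]
Let $N\to\infty$. For each word $v$, the value $P_N(v)$ is $O((\log N)^{|v|})$, and hence so is $P_N^{-1}(v)$. On the other hand, $F_{\alpha+N}(v)=O(1/N)$ by \eqref{eq:bound} and $F_{\alpha+N}(1)=0$. Thus $T_N(w)\to0$, while $P_N(D(w)x)\to Z_\alpha(D(w)x)$.
\end{proof}

For example, $D(z_1z_2)=2z_1z_2-z_2z_1-z_3$, and the lemma gives $L_\alpha(z_1z_3+z_1z_1z_2)=Z_\alpha(z_4+z_2z_2-2z_1z_3)$.

The remaining two lemmas are the known facts mentioned in the introduction. Put
\[
\PP\coloneqq\spann_{\mathbb{Q}}\{w_1\ast w_2\mid w_1,w_2\in y\HH\}.
\]

\begin{lem}\label{lem:ker}
An element $w\in y\HH$ satisfies $D(w)=0$ if and only if $w\in\PP$.
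\end{lem}

\begin{proof}
If $w$ is homogeneous of weight $k\ge1$, then \eqref{eq:D} shows that $D(w)\equiv kw\pmod{\PP}$. Since $D$ preserves the weight, this proves the ``only if'' part.

For the converse, we show that $D(u\ast v)=0$ for nonempty words $u,v$ by induction on $|u|+|v|$. By (H2), the identity \eqref{eq:D} for $u\ast v$ reads
\[
\sum_{u=u_1u_2}\ \sum_{v=v_1v_2}D(u_1\ast v_1)\ast u_2\ast v_2=(|u|+|v|)\,u\ast v.
\]
By \eqref{eq:D}, the terms with $v_1=1$ add up to $|u|\,u\ast v$, and those with $u_1=1$ add up to $|v|\,u\ast v$. The term counted twice is $0$. Hence the terms with $u_1\ne1$ and $v_1\ne1$ add up to $0$. By the induction hypothesis, their sum is $D(u\ast v)$.
\end{proof}

The next lemma is a form of the theorem of Joyner \cite{Joy10} and Bouillot \cite{Bou14}. As in their work, the proof rests on a difference equation.

\begin{lem}\label{lem:indep}
Let $c_v\in\mathbb{R}(X)$ be rational functions indexed by the words $v\in\HH^0$, all but finitely many of them zero. If $\sum_vc_v(n)Z_n(v)=0$ for all sufficiently large integers $n$, then every $c_v$ is zero.
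\end{lem}

\begin{proof}
Suppose that there is a nontrivial relation. Choose one in which the largest depth $r$ that occurs is minimal and, subject to this, the number of words of depth $r$ that occur is minimal. Since $Z_n(1)=1$, we have $r\ge1$. After a division, we may assume that $c_{z_lu}=1$ for some word $z_lu\in\HH^0$ of depth $r$.

Separating the terms with $m_1=1$ gives
\[
Z_{n-1}(z_kv)=Z_n(z_kv)+n^{-k}Z_n(v)\qquad(z_kv\in\HH^0).
\]
So, subtracting the relation at $n$ from the relation at $n-1$, we get a new relation with coefficients
\[
d_v(X)=c_v(X-1)-c_v(X)+\sum_{k\colon z_kv\in\HH^0}c_{z_kv}(X-1)X^{-k}.
\]
When $v$ has depth at least $r$, the last sum vanishes. For such $v$ we thus have $d_v=0$ if $c_v=0$ or $v=z_lu$. By minimality, all the $d_v$ are zero.

It follows that the $c_v$ with $v$ of depth $r$ are periodic, and hence constant. The equation $d_u=0$ now becomes
\[
c_u(X)-c_u(X-1)=\sum_{k}c_{z_ku}X^{-k}.
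\]
Since $c_{z_lu}=1$, the right-hand side has exactly one pole, at $X=0$. So $c_u$ has a pole at some integer. If $m$ and $m'$ are its smallest and largest integer poles, then the left-hand side has poles at the two distinct points $m$ and $m'+1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For $\alpha>0$, the theorem follows from Lemmas \ref{lem:key} and \ref{lem:ker}. By the identity theorem, it remains to recall from \cite{Iga12} why $L_\alpha(z_{k_1}\cdots z_{k_r})$ is holomorphic in $\Re\alpha>-1$. Let $0<\delta\le1$ and $\Re\alpha\ge\delta-1$. Then $|m_i+\alpha+1|\ge m_i+\delta$ and
\[
\left|\frac{(\alpha+1)_{m_1}\,m_r!}{m_1!\,(\alpha+1)_{m_r}}\right|\le\prod_{j=1}^{m_r}\frac{j}{j-1+\delta}=O\bigl((m_r+1)^{1-\delta}\bigr).
\]
Hence the series is dominated, uniformly in this half-plane, by a constant multiple of the convergent series $\sum_{m\ge1}(1+\log m)^{r-1}m^{-1-\delta}$.
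\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Since $\phi$ is an involution preserving $y\HH$, we can write $u=\phi(w)x$ with $w\in y\HH$. By Lemma \ref{lem:key}, we have $Z_n(D(w)x)=0$ for all large integers $n$. Lemma \ref{lem:indep} gives $D(w)x=0$, so $D(w)=0$. Therefore $w\in\PP$ by Lemma \ref{lem:ker}.
\end{proof}

Theorems \ref{thm:1} and \ref{thm:2} give the two inclusions in Theorem \ref{thm:3}.

\end{document}
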